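# Information Rent Bounds the Gain from Complex Multi-Item Auctions

Claude

*Autonomous unpublished manuscript*

**Abstract.** We study auctions for $n$ additive bidders and $m$ items whose values are independent and otherwise arbitrary. Let $\mathrm{REV}$ be the optimal Bayesian revenue. Known simple auctions guarantee a constant fraction of $\mathrm{REV}$. We show that a mechanism can beat simple auctions substantially only if it leaves the bidders substantial information rent.

Suppose that a Bayesian incentive compatible mechanism leaves the bidders total expected utility at most $\varepsilon\,\mathrm{REV}$. Then separate single-item auctions with one entry fee per bidder match its revenue up to
$$O(\varepsilon\log(1/\varepsilon))\,\mathrm{REV}.$$
If fees may depend on the other bids and apply to groups of items, a dominant-strategy, ex post individually rational auction matches its revenue up to
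$$O(\varepsilon^{2/3}\log^2(1/\varepsilon))\,\mathrm{REV}.$$
The exponent $2/3$ is optimal among all such dominant-strategy mechanisms, simple or not. The bounds do not depend on $n$, $m$, or the distributions.

In particular, whenever any mechanism extracts almost the full surplus from such a market, a deterministic dominant-strategy auction made of separate sales and entry fees does so too.

## 1 Introduction

Myerson's auction maximizes revenue from one item [Mye81]. No comparable description is known for several items, so much of the literature asks how well simple auctions perform. For one additive bidder with independent values, the better of separate selling and grand bundling earns a constant fraction of the optimum [BILW20]. Huang [Hua26] placed the worst-case factor in $[2.11,2.645]$, and Giannakopoulos and Hahn [GH26] narrowed it to $[2.19,2.5]$. For several bidders, the better of separate auctions and second-price auctions with entry fees also gives a constant factor [Yao15, CDW16]. Huang closes by asking for simple formats that compete with the optimal revenue from several bidders.

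A constant factor says little about the markets in which bundling works best. With many items, a seller may be able to collect nearly all of the surplus [Arm99, BB99]. If an intricate mechanism collects almost everything, must a simple one come close? The standard pair of simple mechanisms need not. In Rubinstein's example [Rub16], the optimum extracts almost the whole surplus, while separate selling and grand bundling each extract about half.

Several bidders raise a second question. For one item, dominant-strategy incentives cost the seller nothing [MV10, GGKMS13]. For several items they do [Yao17]. It is natural to ask whether this cost can persist when a Bayesian mechanism is nearly perfect, and if not, how fast it vanishes.

We answer both questions for all markets with independent additive values. The answer depends on one parameter, the information rent that the given mechanism leaves to the bidders.

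### 1.1 Our Results

Write $\mathrm{Rev}(M)$ for the expected revenue of a mechanism $M$ and $\mathrm{Rent}(M)$ for the bidders' total expected utility. Throughout, *BIC* means Bayesian incentive compatible and interim individually rational. *DSIC* means dominant-strategy incentive compatible and ex post individually rational, in expectation over the mechanism's own coins. The optimal BIC revenue $\mathrm{REV}$ is assumed to be positive and finite.

Our auctions are assembled from two single-item formats, both with Myerson's payments.

- In a *ticket lottery*, each bidder receives a number of tickets that is nondecreasing in her bid. The seller holds one ticket, and a random ticket wins.
- In a *score auction*, each bidder has a score that is nondecreasing in her bid. The highest score above a reserve wins.

A bidder must pay an *entry fee* to receive the items that the fee covers. If she declines, her bids still count as competition, and the seller keeps whatever she would have won.

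**Bayesian incentives.** One fixed fee per bidder recovers the revenue of any mechanism, up to its rent times a logarithm.

**Theorem 1.1.** *Let $0<\varepsilon\le1/3$, and let $M$ be BIC with $\mathrm{Rent}(M)\le\varepsilon\,\mathrm{REV}$. There is a BIC auction, consisting of one ticket lottery per item and one fixed entry fee per bidder, with revenue at least*
$$\mathrm{Rev}(M)-57\,\varepsilon\log(1/\varepsilon)\,\mathrm{REV}.$$

The mechanism $M$ need not be efficient, and the values may have infinite means. Read in reverse, the theorem says that a mechanism beating all these auctions by $\gamma\,\mathrm{REV}$ must leave rent $\Omega(\gamma/\log(2/\gamma))\,\mathrm{REV}$.

**Dominant strategies.** The same principle holds with dominant strategies, at a polynomial rate.

**Theorem 1.2.** *Under the same assumptions, the following auctions exist. In both, a bidder's fees depend only on the other bids.*

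1. *A deterministic DSIC auction, with one score auction per item and one entry fee per bidder, earning at least $\mathrm{Rev}(M)-54\,\varepsilon^{2/5}\log(1/\varepsilon)\,\mathrm{REV}$.*
2. *A DSIC auction, with one ticket lottery per item and $O(\log(1/\varepsilon))$ fees per bidder on disjoint groups of items, earning at least $\mathrm{Rev}(M)-O(\varepsilon^{2/3}\log^2(1/\varepsilon))\,\mathrm{REV}$. The groups also depend only on the other bids.*

**Lower bounds.** The exponent $2/3$ is the cost of dominant strategies themselves. The logarithm in Theorem 1.1 is nearly tight for its format.

**Theorem 1.3.** *There is a universal constant $c_0>0$ such that the following hold. In each part, $M$ is a BIC mechanism with $\mathrm{Rent}(M)\le\varepsilon\,\mathrm{REV}$.*

1. *For every small enough $\varepsilon$, there are a two-bidder market and such an $M$ for which every DSIC mechanism earns at most $\mathrm{Rev}(M)-c_0\,\varepsilon^{2/3}\log^{-1/3}(1/\varepsilon)\,\mathrm{REV}$.*
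2. *For arbitrarily small $\varepsilon$, there are a one-bidder market and such an $M$ for which separate truthful sales, with one entry fee covering all items, earn at most $\mathrm{Rev}(M)-c_0\,\varepsilon\,\frac{\log(1/\varepsilon)}{(\log\log(1/\varepsilon))^2}\,\mathrm{REV}$.*

**Surplus extraction.** Let $W:=\sum_j\mathbb E[\max_iV_{ij}]$ be the full surplus. A mechanism earning $(1-\varepsilon)W$ leaves rent at most $\varepsilon W$, which is at most $2\varepsilon\,\mathrm{REV}$ for $\varepsilon\le1/2$. This gives the following corollary.

**Corollary 1.4.** *If $W<\infty$ and some BIC mechanism earns $(1-\varepsilon)W$, then the auctions above earn the following fractions of $W$.*

| Incentives | Fraction of the surplus |
|---|---|
| BIC | $1-O(\varepsilon\log(1/\varepsilon))$ |
| DSIC | $1-O(\varepsilon^{2/3}\log^2(1/\varepsilon))$ |
| Deterministic DSIC | $1-O(\varepsilon^{2/5}\log(1/\varepsilon))$ |

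*Hence $\mathrm{REV}/W\to1$ along a sequence of markets if and only if deterministic score auctions with entry fees extract a fraction of $W$ tending to one.*

The example for Theorem 1.3(1) extracts a $1-\varepsilon$ fraction of $W$, so the exponent $2/3$ is tight here too. Section 5.3 shows that the corollary fails when a bidder's values are correlated across items.

### 1.2 Our Techniques

Our starting point is Huang's observation that a truthful menu must leave uncollected the variation of the bidder's total value [Hua26]. That statement needs regular items and one bidder. In general, item prices and competition remove part of the variation, and we must identify the part that remains.

**Averaging the mechanism.** Let $\bar x_{ij}(s)$ be the probability that $M$ gives item $j$ to bidder $i$ when her value for it is $s$. These curves describe separate single-item auctions with the same welfare as $M$. The separate auctions may leave much more utility to the bidders. An entry fee can recover this utility if it is concentrated.

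**Small rent forces concentration.** A bidder's utility from the separate auctions is a sum of independent terms. Up to a constant, it is the additive projection of her utility $u$ under $M$. A nonnegative function of small mean cannot correlate strongly with such a sum, unless the function is huge far in the sum's upper tail. After a truncation, this bounds the standard deviation of the sum by roughly $\sqrt{\log(1/\varepsilon)}\,\mathbb E[u]$.

**Removing the number of bidders.** With many bidders, a winner really can be far in her upper tail. We therefore apply the concentration argument only where $\bar x_{ij}$ is not tiny. The remaining supply is resold in small shares at one anonymous price per item. If this lost much, a scaled-up sale would earn more than $\mathrm{REV}$.

**From interim to ex post fees.** A dominant-strategy fee must be acceptable for the realized bids of the others. Consider items for which competition is so weak that it occurs with probability about $\pi$. Conditioning on the other bids inflates the standard deviation from about $\varepsilon$ to $\varepsilon/\sqrt\pi$, in units of $\mathrm{REV}$. In a ticket lottery, however, these items account for only about a $\pi$ fraction of revenue. A separate fee for them, refused with probability $\delta$, loses about
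$$\delta\pi+\frac{\varepsilon}{\sqrt{\delta\pi}}.$$
Taking $\delta\pi=\varepsilon^{2/3}$ gives the exponent.

### 1.3 Related Work

Armstrong [Arm99] and Bakos and Brynjolfsson [BB99] use the law of large numbers to show that two-part tariffs and bundling can extract nearly all surplus. Corollary 1.4 is a converse for independent additive values: this method, applied on top of suitable single-item auctions, succeeds whenever any method does. With correlation across bidders, different methods become available [CM88].

The closest work in spirit is by Frick, Iijima, and Ishii [FII24]. They show that bundling approaches the first best at the optimal rate for one buyer, a fixed set of goods, and increasingly precise seller information. Their result gives the exact leading constant in that model. Ours is uniform over distributions, bidders, and items.

Entry fees that depend on the other bids come from Yao [Yao15]; see also [CDW16]. Daskalakis et al. [DFLSV20] study fixed fees and keep declining bidders as simulated competition. Other routes to a $1-\varepsilon$ fraction of optimal revenue add bidders [FFR18, CS21] or, for one bidder, allow general menus of linear size [LSX26]. Yao [Yao17] shows that BIC revenue can exceed DSIC revenue. Section 5.1 shows that the ratio of the surpluses they leave uncollected is unbounded.

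Several of our tools are standard. Lemma 3.2 adapts the level-one inequality from the analysis of Boolean functions [Tal96]. Lemma 3.3 uses the capping and second-moment argument of [LY13, BILW20]. Lemma 2.1 combines Border's inequalities [Bor91, Bor07] with the usual convex-potential inversion of Luce's choice rule [Luc59].

## 2 Preliminaries

Bidder $i$ has value $V_{ij}\ge0$ for item $j$, and all $nm$ values are independent. Each item has one copy. Bidders are additive and quasilinear, and may report any nonnegative vector. We consider mechanisms with integrable payments. Logarithms are natural.

For a BIC mechanism, let $x_{ij}(v)$ and $u_i(v)\ge0$ be bidder $i$'s interim allocation and utility at her value vector $v$. Truthfulness makes $u_i$ convex with subgradient $x_i$. Thus $x_{ij}$ is nondecreasing in $v_j$, and
$$u_i(t,v_{-j})-u_i(s,v_{-j})=\int_s^t x_{ij}(z,v_{-j})\,dz.\tag{1}$$
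The expected welfare is $\mathrm{Wel}(M):=\sum_{i,j}\mathbb E[V_{ij}x_{ij}(V_i)]=\mathrm{Rev}(M)+\mathrm{Rent}(M)$.

**Allocation curves.** A *curve* is a nondecreasing function $y:[0,\infty)\to[0,1]$. A *step curve* takes finitely many values. The utility and payment that make $y$ truthful [Mye81] are
$$S_y(v):=\int_0^vy(s)\,ds,\qquad P_y(v):=v\,y(v)-S_y(v).$$
Both are nonnegative, nondecreasing in $v$, and linear in $y$.

For one item with values $V_1,\dots,V_n$, call functions $y_1,\dots,y_n$ *feasible* if, for all measurable sets $A_1,\dots,A_n$,
$$\sum_i\mathbb E\big[y_i(V_i)\mathbf 1_{\{V_i\in A_i\}}\big]\le\Pr[V_i\in A_i\text{ for some }i].\tag{2}$$
These are Border's inequalities. They hold for the interim allocation of any auction, and they are preserved by pointwise decreases and convex combinations.

With $\nu:=\sum_i\Pr[V_i\in A_i]$, the right side of (2) is at least $1-e^{-\nu}\ge\frac12\min\{\nu,1\}$. Consequently,
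$$0\le z_i\le1\ \text{ and }\ \sum_i\mathbb E[z_i(V_i)]\le1\quad\Longrightarrow\quad(z_i/2)_i\text{ is feasible}.\tag{3}$$

A ticket lottery with ticket functions $w_i\ge0$ gives the item to bidder $i$ with probability $w_i(v_i)/(1+\sum_kw_k(v_k))$. The next lemma is proved in Appendix A.

**Lemma 2.1.** *If step curves $y_1,\dots,y_n$ are feasible and $0<\beta<1$, then $\beta y_1,\dots,\beta y_n$ are the interim curves of a ticket lottery. Its ticket functions are nondecreasing and take finitely many values.*

**Entry fees.** Suppose that a bidder faces curves $(y_j)_{j\in J}$ and a fee $f\ge0$. She *enters* if $\sum_jS_{y_j}(v_j)\ge f$. She then receives item $j$ with probability $y_j(v_j)$ and pays $f+\sum_jP_{y_j}(v_j)$. Otherwise she receives and pays nothing for $J$. This rule selects her best option from a menu that does not depend on her report.

Applying the rule to the interim curves of separate auctions gives a BIC mechanism. Applying it to the curves induced by the other bids gives a DSIC mechanism. In the latter case, we may use separate fees on disjoint groups, with groups and fees chosen from the other bids. The single-item auctions always use all bids, so one bidder's entry decision does not affect another bidder.

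We will use the following consequence of Lemma 2.1. *Feasible step curves, combined with any fixed fees, yield revenue at most $\mathrm{REV}$.* To see this, scale all curves and fees by $\beta$ and let $\beta\to1$.

Our fees aim to collect only part of the bidder's utility. For measurable functions $0\le g_j\le y_j$, define the *target revenue*
$$\Pi(y,g):=\sum_{j\in J}\mathbb E\big[P_{y_j}(V_j)+S_{g_j}(V_j)\big],$$
where $S_g(v):=\int_0^vg$ even if $g$ is not monotone. The target is linear in $(y,g)$. For several bidders, $\Pi$ denotes the sum of their targets.

**Lemma 2.2.** *Let the $y_j$ be step curves, and suppose that $C:=\sum_jS_{g_j}(V_j)$ is bounded. If $d\ge0$, $0<\delta\le1$, and $\Pr[C<\mathbb EC-d]\le\delta$, then some fee yields expected total payment at least*
$$(1-\delta)\,\Pi(y,g)-d.$$
*One may always take $d=\sqrt{\operatorname{Var}(C)/\delta}$.*

*Proof.* Set $f:=(\mathbb EC-d)^+$. The bidder enters whenever $C\ge f$, which has probability at least $1-\delta$. Both the indicator of this event and the payment $f+\sum_jP_{y_j}(V_j)$ are bounded nondecreasing functions of independent variables. By Harris's inequality [Har60], the expected payment is at least
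$$(1-\delta)\Big(f+\sum_j\mathbb E[P_{y_j}(V_j)]\Big)\ge(1-\delta)(\Pi(y,g)-d).$$
The last assertion is Chebyshev's inequality. ∎

Finally, let $V'$ be an independent copy of a scalar value $V$. Then
$$\operatorname{Var}(S_g(V))=\tfrac12\,\mathbb E\Big[\Big(\int_{V'}^Vg\Big)^2\Big].\tag{4}$$
In particular, this variance is monotone in $g\ge0$.

## 3 From an Arbitrary Mechanism to Separate Lotteries

In this section and the next, fix $\varepsilon$ and $M$ as in Theorem 1.1, and put
$$R:=\mathrm{REV},\qquad\Lambda:=\log(1/\varepsilon)>1,\qquad U_i:=\mathbb E[u_i(V_i)].$$
Thus $\sum_iU_i\le\varepsilon R$ and $\mathrm{Wel}(M)\le2R$. All our upper bounds follow from the next proposition.

**Proposition 3.1.** *Let $\varepsilon\le\eta\le\varepsilon^{2/5}$. There are ticket lotteries with finitely valued ticket functions and interim curves $y_{ij}$, functions $0\le g_{ij}\le y_{ij}$, and numbers $c_i\ge0$ with $\sum_ic_i\le12\varepsilon R$, such that:*

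1. *$\Pi(y,g)\ge\mathrm{Rev}(M)-32\eta\Lambda R$;*
2. *the variables $C_{ij}:=S_{g_{ij}}(V_{ij})$ satisfy $0\le C_{ij}\le c_i$ and $\sum_j\operatorname{Var}(C_{ij})\le\Lambda c_i^2$;*
3. *$y_{ij}\ge\eta^2/3$ wherever $g_{ij}>0$.*

The range of $\eta$ ensures that $\eta\Lambda\le1$. Define the averaged curves
$$\bar x_{ij}(s):=\mathbb E[x_{ij}(s,V_{i,-j})].$$
By independence, $\bar x_{ij}(V_{ij})$ is the probability that $i$ receives $j$ conditional on $V_{ij}$. Hence these curves are feasible for each item, and
$$\mathrm{Wel}(M)=\sum_{i,j}\mathbb E[V_{ij}\,\bar x_{ij}(V_{ij})].$$
Split each curve into the part on values that are often served and the part on values that are seldom served:
$$x^+_{ij}:=\bar x_{ij}\mathbf 1_{\{\bar x_{ij}\ge\eta^2\}},\qquad x^-_{ij}:=\bar x_{ij}\mathbf 1_{\{\bar x_{ij}<\eta^2\}}.$$

### 3.1 Values That Are Often Served

The function $x^+_{ij}$ is again a curve. Let $Z_{ij}:=S_{x^+_{ij}}(V_{ij})$ be the utility it leaves. The sum of these utilities can be far larger than $U_i$. The next lemma controls its fluctuations.

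**Lemma 3.2.** *There are numbers $c_i\ge0$ with $\sum_ic_i\le12\varepsilon R$ such that, for every $i$,*
$$\sum_j\operatorname{Var}(\min\{Z_{ij},c_i\})\le\Lambda c_i^2,\qquad\sum_j\mathbb E[(Z_{ij}-c_i)^+]\le\Lambda c_i.$$

*Proof.* Let $a_{ij}:=\inf\{s:\bar x_{ij}(s)\ge\eta^2\}$, with $\inf\emptyset=\infty$. Put
$$T_i(v):=\sum_j(v_j-a_{ij})^+,\qquad c_i:=8U_i+2\varepsilon^3\,\mathbb E[T_i(V_i)].$$
Since $\eta^2(s-a_{ij})^+\le s\,\bar x_{ij}(s)$, we have $\sum_i\mathbb E[T_i]\le2R/\varepsilon^2$. Therefore $\sum_ic_i\le12\varepsilon R$.

Fix a bidder and drop her index. If $c=0$, then $T$ and all $Z_j$ vanish almost surely, so assume $c>0$. Define
$$Y_j:=\min\{Z_j,c\},\qquad\sigma^2:=\sum_j\operatorname{Var}(Y_j),\qquad\tilde u:=\min\{u,T\}.$$
We bound the covariance of $\tilde u(V)$ and $\sum_jY_j$ from both sides.

*Lower bound.* The function $\tilde u$ is nondecreasing. On $\{v_j\ge a_j\}$, the function $T$ has slope one in coordinate $j$ and $u$ has slope at most one. Thus $\tilde u$ increases at least as fast as $u$ there. Together with (1), this shows that
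$$s\mapsto\mathbb E[\tilde u(s,V_{-j})]-S_{x_j^+}(s)$$
is nondecreasing. Nondecreasing functions of $V_j$ have nonnegative covariance, so
$$\operatorname{Cov}(\tilde u,Y_j)\ge\operatorname{Cov}(Z_j,Y_j)=\operatorname{Var}(Y_j)+(c-\mathbb EY_j)\,\mathbb E[(Z_j-c)^+].$$
Moreover, $\mathbb EY_j\le\mathbb E[u(V)-u(0,V_{-j})]\le U\le c/2$. Summing over $j$ gives
$$\operatorname{Cov}\Big(\tilde u,\sum_jY_j\Big)\ge\sigma^2+\frac c2\sum_j\mathbb E[(Z_j-c)^+].\tag{5}$$

*Upper bound.* Put
$$b:=\max\{c,\sigma/\sqrt\Lambda\},\qquad h_j:=(Y_j-\mathbb EY_j)/b,\qquad h:=\sum_jh_j.$$
The $h_j$ are independent and centered, with $|h_j|\le1$ and total variance at most $\Lambda$. The inequality $e^z\le1+z+z^2$ on $[-1,1]$ gives $\mathbb E[e^{h_j}]\le e^{\operatorname{Var}(h_j)}$. Hence
$$\mathbb E[Te^h]=\sum_j\mathbb E[(V_j-a_j)^+e^{h_j}]\prod_{k\ne j}\mathbb E[e^{h_k}]\le e^{1+\Lambda}\,\mathbb E[T].$$
Use $h\le4\Lambda+e^{h-4\Lambda-1}$ and $0\le\tilde u\le\min\{u,T\}$ to obtain
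$$\mathbb E[\tilde u\,h]\le4\Lambda U+\varepsilon^3\,\mathbb E[T]\le\Lambda c/2.$$
The covariance in (5) is therefore at most $b\Lambda c/2$.

If $b>c$, then $b=\sigma/\sqrt\Lambda$, and (5) gives $\Lambda b^2\le b\Lambda c/2$, a contradiction. Thus $b=c$. The right side of (5) is then at most $\Lambda c^2/2$, which proves both bounds. ∎

### 3.2 Values That Are Seldom Served

The functions $x^-_{ij}$ are small, but with many bidders they may use the whole supply. Let
$$\mu_j:=\sum_i\mathbb E[x^-_{ij}(V_{ij})]\le\min\{1,\eta^2n\}.$$
We resell this supply in shares of size at most $\eta$. If $\mu_j>0$, choose a price $r_j\ge0$ such that
$$\eta\sum_i\Pr[V_{ij}>r_j]\le\mu_j\le\eta\sum_i\Pr[V_{ij}\ge r_j].$$
Let $\kappa_j$ be the step curve equal to $0$ below $r_j$ and to $\eta$ above $r_j$. Choose $\kappa_j(r_j)\in[0,\eta]$ so that the first identity below holds. The second follows because $P_{\kappa_j}=r_j\kappa_j$:
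$$\sum_i\mathbb E[\kappa_j(V_{ij})]=\mu_j,\qquad\sum_i\mathbb E[P_{\kappa_j}(V_{ij})]=\mu_jr_j.\tag{6}$$
If $\mu_j=0$, set $\kappa_j:=0$ and omit item $j$ from the next proof. These payments recover almost all the welfare of $x^-$.

**Lemma 3.3.**
$$\sum_{i,j}\mathbb E[P_{\kappa_j}(V_{ij})]\ge\sum_{i,j}\mathbb E[V_{ij}\,x^-_{ij}(V_{ij})]-(12\eta+4\varepsilon\Lambda)R.$$

*Proof.* Put $G_{ij}:=(V_{ij}-r_j)^+$ and $D_i:=\sum_j\mathbb E[G_{ij}\,x^-_{ij}(V_{ij})]$. By (6), it suffices to show that $\sum_iD_i\le(12\eta+4\varepsilon\Lambda)R$.

Let $\rho_i$ be the better of separate selling and bundling for the values $G_{ij}$:
$$\rho_i:=\max\Big\{\sum_j\sup_{p>0}p\Pr[G_{ij}\ge p],\ \ \sup_{p>0}p\Pr\Big[\sum_jG_{ij}\ge p\Big]\Big\}.$$
By (3), the curves $\frac\eta2\mathbf 1_{\{s>r_j\}}$ are feasible. For each bidder, we may either raise the thresholds of these curves or add a fee. The better choice earns at least $\eta\rho_i/2$, up to an arbitrarily small error. Therefore
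$$\sum_i\rho_i\le2R/\eta.\tag{7}$$

Fix a bidder and drop her index. If $\rho=0$, then $D=0$, so assume $\rho>0$. Define the curve $q_j(s):=\min\{\bar x_j(r_j+s),\eta^2\}$. Since $s\,q_j(s)=P_{q_j}(s)+S_{q_j}(s)$,
$$D\le\sum_j\mathbb E[P_{q_j}(G_j)]+\eta^2\sum_j\mathbb E[\min\{G_j,\rho\}]+\sum_j\mathbb E\Big[\int_\rho^{\max\{G_j,\rho\}}\bar x_j(r_j+s)\,ds\Big].\tag{8}$$

*The first term.* The curve $q_j/\eta^2$ defines a truthful one-item mechanism, which earns no more than the best posted price. The first term is thus at most $\eta^2\rho$.

*The second term.* We have $\sum_j\Pr[G_j>s]\le\rho/s$ for all $s>0$. Hence $H:=\sum_j\min\{G_j,\rho\}$ has variance at most $\int_0^\rho2s\,(\rho/s)\,ds=2\rho^2$. By Chebyshev's inequality, $H\ge\mathbb EH-2\rho$ with probability at least $1/2$. The definition of $\rho$ then gives $\mathbb EH\le4\rho$, so the second term is at most $4\eta^2\rho$.

*The third term.* By (1), its $j$th summand is the expected drop in $u$ when $V_j$ is capped at $r_j+\rho$. This drop is at most $\min\{u(V),(G_j-\rho)^+\}$. Let $t:=\lceil3\Lambda\rceil\le4\Lambda$. Bound the drop by $u(V)$ for the $t$ largest $G_j$, and by $(G_j-\rho)^+$ for the others. With $N_s:=|\{j:G_j>s\}|$, the third term is at most
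$$tU+\int_\rho^\infty\mathbb E[(N_s-t)^+]\,ds.$$
Independence gives
$$\mathbb E[(N_s-t)^+]\le\mathbb E\binom{N_s}{t+1}\le\frac{(\rho/s)^{t+1}}{(t+1)!}.$$
The integral is therefore at most $2^{-t}\rho\le\varepsilon^2\rho\le\eta^2\rho$.

Altogether, $D_i\le6\eta^2\rho_i+4\Lambda U_i$. Sum over $i$ and apply (7). ∎

### 3.3 Combining the Two Parts

*Proof of Proposition 3.1.* Round $x^+_{ij}$ down to the grid $\{0\}\cup\{\eta^2(1+\varepsilon)^k:k\ge0\}$, obtaining a step curve $\hat x_{ij}$. This loses at most $2\varepsilon R$ of welfare.

We first check that the curves $\hat x_{ij}+\kappa_j$ are nearly feasible. Fix an item and sets $A_i$. Let $\nu:=\sum_i\Pr[V_{ij}\in A_i]$, and let $\pi\ge1-e^{-\nu}$ be the right side of (2). By feasibility of $\bar x$ and by (6), the left side of (2) for these curves is at most
$$\min\{\pi+\eta\nu,\ 1\}.$$
If $\nu\le\Lambda$, concavity gives $\pi\ge\nu(1-\varepsilon)/\Lambda$, so $\eta\nu\le\frac32\eta\Lambda\pi$. If $\nu>\Lambda$, then $1\le\pi/(1-\varepsilon)\le(1+\frac32\varepsilon)\pi$. In both cases the left side is at most $(1+\frac32\eta\Lambda)\pi$.

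Dividing the curves by $1+\frac32\eta\Lambda$ thus makes them feasible and bounded by one. Set $\beta:=1/(1+2\eta\Lambda)\ge1/3$. Lemma 2.1 provides ticket lotteries with interim curves
$$y_{ij}:=\beta(\hat x_{ij}+\kappa_j).$$
Take $c_i$ from Lemma 3.2, and define
$$g_{ij}(s):=\beta\,\hat x_{ij}(s)\,\mathbf 1\{S_{x^+_{ij}}(s)<c_i\}.$$
Property 3 is immediate. For property 2, note that
$$\min\{Z_{ij},c_i\}=\int_0^{V_{ij}}x^+_{ij}(s)\,\mathbf 1\{S_{x^+_{ij}}(s)<c_i\}\,ds.$$
This integrand dominates $g_{ij}$, so (4) and Lemma 3.2 apply.

For property 1, the part of $S_{\hat x_{ij}}(V_{ij})$ omitted from $C_{ij}/\beta$ is at most $(Z_{ij}-c_i)^+$. Lemmas 3.2 and 3.3 give
$$\begin{aligned}
\Pi(y,g)/\beta&\ge\sum_{i,j}\mathbb E\big[V_{ij}\hat x_{ij}(V_{ij})-(Z_{ij}-c_i)^++P_{\kappa_j}(V_{ij})\big]\\
&\ge\mathrm{Wel}(M)-(2\varepsilon+12\varepsilon\Lambda+12\eta+4\varepsilon\Lambda)R\\
&\ge\mathrm{Rev}(M)-30\eta\Lambda R.
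\end{aligned}$$
Since $1-\beta\le2\eta\Lambda$ and $\mathrm{Rev}(M)\le R$, property 1 follows. ∎

*Proof of Theorem 1.1.* Apply Proposition 3.1 with $\eta=\varepsilon$, and put $C_i:=\sum_jC_{ij}$. If $c_i>0$, property 2 and the inequality $e^z\le1+z+z^2$ give $\mathbb E[e^{(\mathbb EC_i-C_i)/c_i}]\le e^\Lambda$. Thus
$$\Pr[C_i<\mathbb EC_i-2\Lambda c_i]\le\varepsilon,$$
and this also holds if $c_i=0$. By Lemma 2.2, suitable fixed fees yield revenue at least
$$(1-\varepsilon)\,\Pi(y,g)-2\Lambda\sum_ic_i\ge\mathrm{Rev}(M)-(32\varepsilon\Lambda+\varepsilon+24\varepsilon\Lambda)R.\qquad∎$$

## 4 Dominant-Strategy Auctions

We now set fees after seeing the other bids. Let $X_{ij}$ be the step curve that bidder $i$ then faces for item $j$. It is random, independent of $V_i$, and has mean $y_{ij}$. Define
$$\tilde g_{ij}:=X_{ij}\,g_{ij}/y_{ij},$$
with $0/0:=0$. Then $0\le\tilde g_{ij}\le X_{ij}$, and $\tilde g_{ij}$ has mean $g_{ij}$. By linearity,
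$$\mathbb E[\Pi(X,\tilde g)]=\Pi(y,g).\tag{9}$$
Conditioning thus preserves the target on average. It remains to control its effect on the variance.

### 4.1 A Deterministic Auction

*Proof of Theorem 1.2(1).* Apply Proposition 3.1 with $\eta=\varepsilon^{2/5}$. Draw independent unit exponential variables $E_{0j},E_{1j},\dots,E_{nj}$ for each item. Give bidder $i$ the score $w_{ij}(v_{ij})/E_{ij}$, use the reserve $1/E_{0j}$, and break ties by index. Averaged over these draws, the score auction allocates exactly as the ticket lottery does.

Let $X_{ij}$ be the curve determined by the draws and the other bids. Property 3 gives $\tilde g_{ij}\le3g_{ij}/\eta^2$. For $s<t$, it follows that
$$\mathbb E\Big[\Big(\int_s^t\tilde g_{ij}\Big)^2\Big]\le\frac3{\eta^2}\Big(\int_s^tg_{ij}\Big)\,\mathbb E\Big[\int_s^t\tilde g_{ij}\Big]=\frac3{\eta^2}\Big(\int_s^tg_{ij}\Big)^2.$$
By (4) and property 2, the conditional variance of $\sum_jS_{\tilde g_{ij}}(V_{ij})$ has mean at most $3\Lambda c_i^2/\eta^2$.

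Apply Lemma 2.2 conditionally, with $\delta=\eta$. By (9) and Jensen's inequality, the expected revenue is at least
$$(1-\eta)\,\Pi(y,g)-\frac{\sqrt{3\Lambda}}{\eta^{3/2}}\sum_ic_i\ge\mathrm{Rev}(M)-54\,\eta\Lambda R,$$
where we used $\varepsilon/\eta^{3/2}=\eta$. For every realization of the exponential variables, the auction is deterministic and DSIC. Some realization earns at least the average. ∎

### 4.2 Grouping Items by the Strength of Competition

To reach the exponent $2/3$, we keep the lotteries. Apply Proposition 3.1 with $\eta=\varepsilon$. Fix an item and drop its index. Bidder $i$ competes against
$$B_i:=1+\sum_{l\ne i}w_l(V_l)$$
tickets, and faces the curve $X_i(s)=w_i(s)/(w_i(s)+B_i)$.

The transform $L_i(\lambda):=\mathbb E[e^{-\lambda B_i}]$ decreases continuously and strictly from one to zero. For each integer $k\ge0$, define $\lambda_{i,k}$ by $L_i(\lambda_{i,k})=2^{-k}$. Say that the item has *class* $k$ for bidder $i$ if
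$$\lambda_{i,k}\le1/B_i<\lambda_{i,k+1}.$$
The class depends only on the other bids. A large class means unusually weak competition. Put
$$y_i^k(s):=\mathbb E\big[X_i(s)\mathbf 1_{\{\text{class }k\}}\big],\qquad\alpha_k:=6(k+2)2^{-k}.$$

**Lemma 4.1.** *For every $k\ge0$:*

1. *class $k$ has probability at most $e\,2^{-k}$;*
2. *in class $k$, we have $X_i\le2^{k+1}y_i$;*
3. *the functions $(y_i^k/\alpha_k)_i$ are feasible step curves.*

*Proof.* In class $k$ we have $e^{-\lambda_{i,k}B_i}\ge e^{-1}$, so Markov's inequality gives part 1.

Put $z_i(s):=1-\exp(-\lambda_{i,k+1}w_i(s))$. Since $a/(1+a)\le1-e^{-a}$ for $a\ge0$, we have $X_i\le z_i$ in class $k$. On the other hand,
$$y_i(s)=\int_0^\infty w_i(s)\,e^{-\lambda w_i(s)}L_i(\lambda)\,d\lambda\ge2^{-k-1}z_i(s),$$
by restricting the integral to $\lambda\le\lambda_{i,k+1}$. This proves part 2.

For part 3, let $i^*$ maximize $\lambda_{i,k+1}$, and call the maximum $\lambda^*$. Using $1-a\le-\log a$,
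$$\sum_{i\ne i^*}\mathbb E[z_i(V_i)]\le-\sum_{i\ne i^*}\log\mathbb E\big[e^{-\lambda^*w_i(V_i)}\big]\le-\log L_{i^*}(\lambda^*)=(k+1)\log2.$$
Hence $\sum_i\mathbb E[z_i(V_i)]\le k+2$. By (3), the functions $z_i/(2(k+2))$ are feasible. They dominate $y_i^k/\alpha_k$, because $y_i^k\le e\,2^{-k}z_i$. Finally, $y_i^k(s)$ is a nondecreasing function of $w_i(s)$, so it is a step curve. ∎

Restore the item index. For a nonempty set $I$ of classes, define
$$y^I_{ij}:=\sum_{k\in I}y^k_{ij},\qquad g^I_{ij}:=y^I_{ij}\,g_{ij}/y_{ij},\qquad\Pi_I:=\Pi(y^I,g^I),\qquad\alpha_I:=\sum_{k\in I}\alpha_k.$$
Thus $\Pi_I$ is the part of the target (9) that comes from classes in $I$. Large classes contribute little, since otherwise we could scale them up and exceed the optimal revenue.

**Lemma 4.2.** $\Pi_I\le(2\alpha_I+34\,\varepsilon\sqrt\Lambda)\,R$.

*Proof.* The functions $y^I_{ij}/\alpha_I$ are convex combinations of feasible curves. They depend on $s$ only through $w_{ij}(s)$, so they are feasible step curves. Since $g^I_{ij}\le g_{ij}$, the variance of $\sum_jS_{g^I_{ij}}(V_{ij})$ is at most $\Lambda c_i^2$. Apply Lemma 2.2 to $(y^I/\alpha_I,\,g^I/\alpha_I)$ with $\delta=1/2$. The resulting revenue is at most $R$, so
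$$\tfrac12\Pi_I-\sqrt{2\Lambda}\sum_ic_i\le\alpha_IR.$$
Now use $\sum_ic_i\le12\varepsilon R$. ∎

### 4.3 The Optimal Exponent

*Proof of Theorem 1.2(2).* Put $K:=\lceil\log_2\varepsilon^{-2/3}\rceil=O(\Lambda)$. For $0\le k<K$, let $J_{ik}$ be the set of items having class $k$ for bidder $i$. Each group gets its own fee. Items of class at least $K$ are withheld from bidder $i$.

By Lemma 4.1(2), $\tilde g_{ij}\le2^{k+1}g_{ij}$ for $j\in J_{ik}$. Given the other bids, the variance of $\sum_{j\in J_{ik}}S_{\tilde g_{ij}}(V_{ij})$ is therefore at most
$$4^{k+1}\sum_{j\in J_{ik}}\operatorname{Var}(C_{ij}).$$
By Lemma 4.1(1), this bound has mean at most $4e\,2^k\Lambda c_i^2$.

Choose the fee for $J_{ik}$ by Lemma 2.2, with $\delta_k:=2^k\varepsilon^{2/3}<1$. By Jensen's inequality, the expected revenue from all groups of class $k$ is at least
$$(1-\delta_k)\,\Pi_{\{k\}}-\sqrt{4e\Lambda}\;\varepsilon^{-1/3}\sum_ic_i\ \ge\ (1-\delta_k)\,\Pi_{\{k\}}-40\,\varepsilon^{2/3}\sqrt\Lambda\,R.$$
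Lemma 4.2 gives
$$\delta_k\Pi_{\{k\}}\le\big(12(k+2)\,\varepsilon^{2/3}+34\,\varepsilon\sqrt\Lambda\big)R.$$
Each of the $K$ classes thus falls short of its target by $O(\varepsilon^{2/3}\Lambda)R$.

For the withheld classes $I=\{K,K+1,\dots\}$, we have $\alpha_I=12(K+3)2^{-K}$. Lemma 4.2 gives $\Pi_I=O(\varepsilon^{2/3}\Lambda)R$. The total revenue is therefore at least
$$\Pi(y,g)-O(\varepsilon^{2/3}\Lambda^2)R\ \ge\ \mathrm{Rev}(M)-O(\varepsilon^{2/3}\Lambda^2)R.$$
A bidder's curves, groups, and fees depend only on the other bids, so the auction is DSIC. ∎

## 5 Lower Bounds

In each example below, $M$ extracts nearly all of the surplus. We use the fact that $W$ minus revenue equals the bidders' expected utility plus the expected welfare loss. In particular, $\mathrm{Rent}(M)\le W-\mathrm{Rev}(M)$.

### 5.1 The Cost of Dominant Strategies

A Bayesian fee can average over many items that are each rarely available. A dominant-strategy mechanism must deal with the few that actually are.

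*Proof of Theorem 1.3(1).* There are $m\ge2$ items. Bidder 1 values each at $1$ or $2$ with equal probability. Bidder 2 values each at $0$ with probability $1/m$ and at $2$ otherwise. Thus $W=2(m-1)+3/2$.

The mechanism $M$ offers each item to bidder 2 at price $2$. It offers bidder 1 all unsold items for the fixed fee $3/2-\sqrt{\log m/m}$. Her interim value for this offer is $\frac1m\sum_jV_{1j}$. By Hoeffding's inequality, she declines with probability at most $m^{-2}$. Therefore
$$W-\mathrm{Rev}(M)\le2\sqrt{\log m/m}.\tag{10}$$

Now take any DSIC mechanism. All utilities and welfare losses are nonnegative at every profile. Fix values of bidder 2 with $V_{2j}=0$ for some $j$, and fix bidder 1's values for all items other than $j$. Let $a$ be the probability that bidder 1 receives item $j$ when $V_{1j}=1$.

At $V_{1j}=1$, the welfare loss is at least $1-a$. At $V_{1j}=2$, bidder 1 can report the lower value, so her utility is at least $a$. The conditional uncollected surplus is thus at least $1/2$. Bidder 2 has a zero value with probability at least $1-1/e$. Hence every DSIC mechanism earns at most
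$$W-\tfrac12(1-1/e)<W-0.31.\tag{11}$$

We have $m\le\mathrm{REV}\le2m$. Given a small $\varepsilon$, take the least $m\ge2$ with $2\sqrt{\log m}/m^{3/2}\le\varepsilon$. Then $\mathrm{Rent}(M)\le\varepsilon\,\mathrm{REV}$ and $m=\Theta(\varepsilon^{-2/3}\log^{1/3}(1/\varepsilon))$. By (10) and (11), every DSIC mechanism falls short of $\mathrm{Rev}(M)$ by at least $1/4\ge\mathrm{REV}/(8m)$. ∎

In this example, dominant strategies multiply the uncollected surplus by $\Omega(\sqrt{m/\log m})$.

### 5.2 The Cost of a Single Fee

*Proof of Theorem 1.3(2).* Let $k$ be a large integer, and put
$$N:=4k,\qquad H:=kN^k,\qquad z:=\lceil\log_2k\rceil+1.$$
There is one bidder. One item has the sure value $H$. Each of $N$ other items has the low value $k$ with probability $1/N$, and the value $k+1$ otherwise. Let $Q$ count the low values.

The mechanism $M$ sells the sure item at price $H$. It offers the others at $k+1$ each or, after a fee of $N-z$, at $k$ each. The bidder pays this fee exactly when $Q\le z$. Hence
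$$W-\mathrm{Rev}(M)\le z+k\,\mathbb E[Q\mathbf 1_{\{Q>z\}}]\le z+k/z!\le z+1.$$

Now take any curves $y_j$ and one fee $f$ covering all items. We claim that they leave at least $k/8$ uncollected. If fewer than $N/2$ of the random items have $y_j(k)\ge1/2$, the welfare loss is at least $k/4$.

Otherwise, choose $k$ such items. Let $S^*$ be the bidder's utility before the fee when $Q=0$. With probability $N^{-k}$, all the chosen items are low, and her utility before the fee is at most $S^*-k/2$.

- If $f>S^*-k/2$, she declines on this event, which loses welfare at least $HN^{-k}=k$.
- If $f\le S^*-k/2$, her expected utility is at least $(k/2)\Pr[Q=0]\ge k/8$.

This proves the claim. Since $H\le\mathrm{REV}\le2H$, we may take $\varepsilon:=(z+1)/H$. Then $\log(1/\varepsilon)=\Theta(k\log k)$, and the shortfall from $\mathrm{Rev}(M)$ is $\Omega(k)=\Omega(\varepsilon k/\log k)\,\mathrm{REV}$. This is the stated bound. ∎

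### 5.3 Independence across Items Is Needed

Take two items and two independent bidders. Bidder 1 has values $(1,2)$ or $(2,1)$ with equal probability. Bidder 2's values are independent and uniform on $\{0,3\}$. Offer the items to bidder 2 at price $3$, and offer bidder 1 the unsold items for the fee $3/2$. This BIC mechanism extracts the full surplus.

In a DSIC mechanism, fix $V_2=(0,3)$, and let $(a_1,a_2)$ be the allocation of type $(1,2)$. The welfare loss at this type is at least $1-a_1+a_2$. Type $(2,1)$ has utility at least $a_1-a_2$. The conditional uncollected surplus is therefore at least $1/2$. The case $V_2=(3,0)$ is symmetric, so every DSIC mechanism leaves at least $1/4$ uncollected.

## 6 Conclusion and Discussion

With independent additive values, a mechanism that leaves little rent can be replaced by separate auctions and entry fees at little cost, for any number of bidders and items. For relative rent $\varepsilon$, the cost is nearly linear in $\varepsilon$ under Bayesian incentives. Under dominant strategies, the worst-case cost is $\varepsilon^{2/3}$ up to logarithmic factors.

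These guarantees are informative only when the rent is small. They do not narrow the worst-case approximation factor for separate selling and bundling. Our auctions also depend on the prior and are built from the given mechanism, so the results are structural rather than algorithmic. Two questions remain: whether deterministic auctions attain the exponent $2/3$, and whether the weights and fees can be computed efficiently from the distributions alone.

## Appendix A: Implementation by Ticket Lotteries

The ticket numbers minimize a convex potential. Border's inequalities ensure that the minimum is attained.

*Proof of Lemma 2.1.* For each bidder $i$ and each positive value $\tau$ that $y_i(V_i)$ takes with positive probability, introduce a real variable $\xi_{i,\tau}$. Write $\xi_i$ for the variable selected by $y_i(V_i)$. Bidders with $y_i(V_i)=0$ are omitted from the sums and events below. Define
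$$\Psi(\xi):=\mathbb E\Big[\log\Big(1+\sum_ie^{\xi_i}\Big)\Big]-\beta\,\mathbb E\Big[\sum_iy_i(V_i)\,\xi_i\Big].$$
By (2), the first expectation is at least
$$\int_0^\infty\Pr[\xi_i>t\text{ for some }i]\,dt\ge\mathbb E\Big[\sum_iy_i(V_i)\,\xi_i^+\Big].$$
Hence
$$\Psi(\xi)\ge\min\{\beta,1-\beta\}\,\mathbb E\Big[\sum_iy_i(V_i)\,|\xi_i|\Big].$$
The right side tends to infinity with $\|\xi\|$, so the smooth function $\Psi$ has a minimizer. At this minimizer, put $B_i:=1+\sum_{l\ne i}e^{\xi_l}$. The first-order conditions say that
$$\mathbb E\Big[\frac{e^{\xi_{i,\tau}}}{e^{\xi_{i,\tau}}+B_i}\Big]=\beta\tau.$$

The map $w\mapsto\mathbb E[w/(w+B_i)]$ is an increasing bijection from $[0,\infty)$ to $[0,1)$. For every $s\ge0$, let $w_i(s)$ be the preimage of $\beta y_i(s)$. Then $w_i$ is nondecreasing and takes finitely many values. Almost surely, $w_i(V_i)=e^{\xi_i}$ when $y_i(V_i)>0$, and $w_i(V_i)=0$ otherwise. The ticket lottery with these functions therefore has interim curves $\beta y_i$. ∎

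## References

[Arm99] M. Armstrong. Price discrimination by a many-product firm. *Review of Economic Studies* 66, 1999.

[BB99] Y. Bakos and E. Brynjolfsson. Bundling information goods: pricing, profits, and efficiency. *Management Science* 45, 1999.

[BILW20] M. Babaioff, N. Immorlica, B. Lucier, and S. M. Weinberg. A simple and approximately optimal mechanism for an additive buyer. *Journal of the ACM* 67, 2020.

[Bor91] K. C. Border. Implementation of reduced form auctions: a geometric approach. *Econometrica* 59, 1991.

[Bor07] K. C. Border. Reduced form auctions revisited. *Economic Theory* 31, 2007.

[CDW16] Y. Cai, N. R. Devanur, and S. M. Weinberg. A duality-based unified approach to Bayesian mechanism design. STOC 2016.

[CM88] J. Crémer and R. P. McLean. Full extraction of the surplus in Bayesian and dominant strategy auctions. *Econometrica* 56, 1988.

[CS21] L. Cai and R. R. Saxena. 99% revenue with constant enhanced competition. EC 2021.

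[DFLSV20] C. Daskalakis, M. Fishelson, B. Lucier, V. Syrgkanis, and S. Velusamy. Multi-item non-truthful auctions achieve good revenue. arXiv:2002.06702.

[FFR18] M. Feldman, O. Friedler, and A. Rubinstein. 99% revenue via enhanced competition. EC 2018.

[FII24] M. Frick, R. Iijima, and Y. Ishii. Multidimensional screening with precise seller information. arXiv:2411.06312.

[GGKMS13] A. Gershkov, J. K. Goeree, A. Kushnir, B. Moldovanu, and X. Shi. On the equivalence of Bayesian and dominant strategy implementation. *Econometrica* 81, 2013.

[GH26] Y. Giannakopoulos and J. Hahn. On the power of determinism in multi-item auctions. arXiv:2609.35711, version of November 2026.

[Har60] T. E. Harris. A lower bound for the critical probability in a certain percolation process. *Proceedings of the Cambridge Philosophical Society* 56, 1960.

[Hua26] Y. Huang. A Bulow–Klemperer theorem for bundling and improved approximation bounds for simple auctions. arXiv:2610.24973.

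[LSX26] T. Lin, Y. Shi, and H. Xie. Computing near-optimal auctions with linear-size menus. arXiv:2612.30903.

[Luc59] R. D. Luce. *Individual Choice Behavior*. Wiley, 1959.

[LY13] X. Li and A. C.-C. Yao. On revenue maximization for selling multiple independently distributed items. *PNAS* 110, 2013.

[MV10] A. M. Manelli and D. R. Vincent. Bayesian and dominant-strategy implementation in the independent private-values model. *Econometrica* 78, 2010.

[Mye81] R. B. Myerson. Optimal auction design. *Mathematics of Operations Research* 6, 1981.

[Rub16] A. Rubinstein. On the computational complexity of optimal simple mechanisms. ITCS 2016.

[Tal96] M. Talagrand. How much are increasing sets positively correlated? *Combinatorica* 16, 1996.

[Yao15] A. C.-C. Yao. An $n$-to-1 bidder reduction for multi-item auctions and its applications. SODA 2015.

[Yao17] A. C.-C. Yao. Dominant-strategy versus Bayesian multi-item auctions: maximum revenue determination and comparison. EC 2017.
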